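\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Limits of Trigonal and $n$-gonal Solutions of the KP-Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki showed that the theta function solutions of a certain family of trigonal curves
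degenerate to generalized solitons. We determine all limits of trigonal solutions of a fixed
genus $g$. They are exactly the $3$-reduced solutions whose spectral curve has arithmetic genus
at most $g$, with no condition on the singularities or on the sheaf. The analogous statement
for the $n$-reduced hierarchy is true if and only if $n\leq 5$ or $g\leq 4$.

The positive part comes from a theorem valid for every spectral curve whose singular points have
multiplicity at most five. For a generalized soliton of the $n$-reduced hierarchy with $n\leq 5$,
the least genus from which it can be reached is the rank of an explicit matrix. For $n\geq 6$ we
give solitons of arithmetic genus $5m$ for which this least genus is $6m$.
\end{abstract}

\section{Introduction}
In this paper we study which solutions of the KP-hierarchy are limits of theta function solutions
of trigonal, and more generally $n$-gonal, curves of a given genus.

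The starting point is the paper \cite{N18} of Nakayashiki. It treats the solution attached to the
affine ring of a curve under the degeneration
\begin{equation}\label{source}
y^3=x\prod_{j=1}^{3m}(x-\kappa_j^3)\quad\longrightarrow\quad y^3=x\prod_{j=1}^{m}(x-\kappa_j^3)^3 .
\end{equation}
Its main theorem identifies the limit, up to a gauge transformation, with a Wronskian called a
$(6m,3m)$ generalized soliton. It is then natural to ask for all limits of trigonal solutions of
genus $g$, and in particular for the generalized solitons among them.

Much of the later work computes the limit along a given degeneration. Degenerations of
hyperelliptic and trigonal curves to positive genus are treated in \cite{BEN,N20}, and
degenerations to nodal curves in \cite{AFMS,I}. In the opposite direction, Abenda and Grinevich
\cite{AG} associate totally positive solitons with rational degenerations of $M$-curves.
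The closest result to ours is that of Kodama and Xie \cite{KX}. They attach singular space curves
to a class of generalized solitons of the $n$-reduced hierarchy, and smooth these curves for the
semigroups $\langle n,nm+1,\dots,nm+n-1\rangle$. In \cite{N24} the solutions created by vertex
operators are related to torsion free sheaves on singular curves, and it is suggested that they
are limits of quasi-periodic solutions. To our knowledge the set of all limits of a fixed genus
has not been determined for any $n\geq 3$.

For $n=2$ the spectral curve has only planar singularities and the problem is easy. For $n\geq3$
there are two difficulties. A non-planar singularity need not be smoothable \cite{Mum75,St}.
Moreover the compactified Jacobian of a curve with such a singularity is reducible \cite{Re,KK},
so the sheaf of a solution need not be a limit of line bundles on its own curve. The curve and the
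sheaf have to be deformed together.

Let us describe the results. Let $\cG_{n,g}$ be the set of $n$-reduced points of the Sato
Grassmannian whose spectral curve has arithmetic genus at most $g$. Let $\cT_{n,g}$ be the subset
where the curve is non-singular of genus $g$. We prove (Theorem \ref{sharp})
\begin{equation}\label{intro}
\overline{\cT_{n,g}}=\cG_{n,g}\quad\Longleftrightarrow\quad n\leq 5\ \text{ or }\ g\leq 4 .
\end{equation}
The case $n=3$ describes every degeneration of trigonal solutions. The positive part follows from
Theorem \ref{main}: a solution is a limit of theta function solutions of the same genus whenever
all singular points of its spectral curve have multiplicity at most five. After a gauge
transformation the tau functions converge locally uniformly. For generalized solitons the answer
becomes a rank condition (Corollary \ref{GS-cor}). The bound five cannot be raised
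(Theorem \ref{six}). All solutions are complex, and we do not discuss reality or regularity.

The strategy is as follows. The problem is local at the singular points. We regard a singular
point of multiplicity $e$, together with its sheaf, as a commutative algebra of $e\times e$
matrices depending on one variable. If some member has a Jordan block of size greater than $e/2$,
a change of one entry of a presentation matrix lowers the multiplicity. This alone settles the
trigonal case. For $e=4,5$ the only other possibility leads to $e$ coordinate axes with a
configuration of $e$ points in a projective space. These can be smoothed because the points, if
general, lie on a rational normal curve. Six general points of a plane do not lie on a conic, and
this is the source of the counterexamples.

Several ingredients are adapted from earlier work. Changing the equation of a projection by an
element of the square of the conductor is an idea of de Jong and van Straten \cite{JS}. Smoothing
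by sweeping out a cone is due to Pinkham \cite{P}. The ring $S'$ in Lemma \ref{square} is familiar
from the notion of content in \cite{Bh}. Lemma \ref{product} is in the spirit of Buchweitz's
obstruction \cite{Bu}.

The paper is organized as follows. Sections 2 and 3 review the Sato Grassmannian and spectral
curves, and give two necessary conditions for being a limit. In section 4 the problem is made
local. The local deformations are constructed in sections 5 and 6, and the main theorem is proved
in section 7. It is applied to generalized solitons in section 8. The case $n\geq 6$ is studied in
section 9, and section 10 contains a trigonal example.

\section{KP-hierarchy and the Sato Grassmannian}
Let $t=(t_1,t_2,\dots)$, $\eta(t,\lambda)=\sum_{j\geq1}t_j\lambda^j$ and
$[z]=(z,z^2/2,z^3/3,\dots)$. The KP-hierarchy is the equation
$$
\oint e^{-2\eta(s,\lambda)}\,\tau(t-s-[\lambda^{-1}])\,\tau(t+s+[\lambda^{-1}])\,d\lambda=0 .
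$$
Put $V=\C((z))$ and $\lambda=z^{-1}$. The order of an element of $V$ is the order of its pole at
$z=0$. For a subspace $W$ we write $W(N)$ for the elements of order at most $N$. The Sato
Grassmannian UGM consists of the subspaces $W$ with $\dim W(N)=N+1$ for all large $N$. A point $W$
has Pl\"ucker coordinates $X_\mu$, indexed by partitions and defined up to a common factor. Its
tau function is $\tau_W=\sum_\mu X_\mu s_\mu(t)$, where $s_\mu$ is the Schur function. We follow
the conventions of \cite{N18}.

\begin{theorem}{\rm\cite{SS}}
The map $W\mapsto\tau_W$ is a bijection from {\rm UGM} to the non-zero formal power series
solutions of the KP-hierarchy modulo constant factors.
\end{theorem}

A point $W$ is {\it $n$-reduced} if $z^{-n}W\subset W$. We always assume $n\geq2$. The cases
$n=2,3$ are the KdV and Boussinesq hierarchies. A {\it gauge transformation} is the multiplication
of $W$ by an element of $1+z\C[[z]]$. It multiplies $\tau_W$ by the exponential of a linear form,
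so it does not change the solution $2\partial_{t_1}^2\log\tau_W$ of the KP equation.

We write $W_\nu\to W$ if the $\tau_{W_\nu}$, suitably normalized, converge coefficientwise to
$\tau_W$. Closures in UGM are taken in this sense.

Let $\Sigma$ be the set of orders of the non-zero elements of $W$. It is bounded below and contains
all integers greater than some $N_0$. The Pl\"ucker coordinate of $W$ indexed by $\Sigma$ is not
zero. Every $W'$ for which this coordinate is not zero has a unique basis
$$
w_s=z^{-s}+\sum_{r\notin\Sigma}c_{sr}z^{-r},\qquad s\in\Sigma .
$$
A series $\sum h_rz^{-r}\in V$ lies in $W'$ if and only if
\begin{equation}\label{member}
h_r=\sum_{s\in\Sigma}h_sc_{sr}\qquad(r\notin\Sigma),
\end{equation}
where the sums are finite. Up to sign the $c_{sr}$ are ratios of Pl\"ucker coordinates, and all
ratios with this denominator are polynomials in them. Hence $W_\nu\to W$ means that $W_\nu$ has
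such a basis $w_s^{(\nu)}$ for large $\nu$ and that each $c^{(\nu)}_{sr}$ converges to the
corresponding coefficient for $W$. In that case:
\begin{itemize}
\item[(a)] for $N\geq N_0$ the $w_s^{(\nu)}$ with $s\leq N$ form a basis of $W_\nu(N)$, which
converges coefficientwise to a basis of $W(N)$;
\item[(b)] a coefficientwise limit of elements of $W_\nu(N)$ belongs to $W$.
\end{itemize}
A linear automorphism of $V$ that maps every $V(N)$ onto itself takes these bases to convergent
bases, which are again triangular for $s>N_0$. Thus gauge transformations and formal changes of
the coordinate $z$ preserve convergence.

\section{Spectral curves and their genus}
For $W\in{\rm UGM}$ set $\cA_W=\{f\in V\mid fW\subset W\}$. This ring has no element of negative
order. Let $g(W)$ be the number of non-negative integers which are not orders of its elements.

\begin{theorem}\label{Kr}{\rm\cite{Kr,Mum77,SW,Mul}}
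Suppose $g(W)<\infty$. Then $\cA_W$ is the affine ring of $X\setminus\{\infty\}$, where $X$ is an
integral projective curve of arithmetic genus $g(W)$ and $\infty$ is a non-singular point with
formal coordinate $z$. There is a torsion free sheaf $\cF$ of rank one, with $\chi(\cF)=1$ and
${\cal E}nd(\cF)=\cO_X$, such that $W=H^0(X\setminus\{\infty\},\cF)$ in a formal trivialization of
$\cF$ at $\infty$. Conversely all such data arise from a point of {\rm UGM}. If $X$ is non-singular,
$\tau_W$ is a Riemann theta function of $X$, with argument affine in $t$, times the exponential of
a quadratic expression in $t$.
\end{theorem}

We call $X$ the {\it spectral curve} of $W$. Let $\cT_g$ be the set of points whose spectral curve
is non-singular of genus $g$, and set
$$
\cT_{n,g}=\{W\in\cT_g\mid z^{-n}W\subset W\},\qquad
\cG_{n,g}=\{W\mid z^{-n}W\subset W,\ g(W)\leq g\}.
$$
For $W\in\cG_{n,g}$ the function $x=z^{-n}$ is a map $X\to\PP^1$ of degree $n$ whose only pole is
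$\infty$. We call the points of $\cT_{n,g}$ the {\it $n$-gonal solutions} of genus $g$, without
requiring that $n$ be the least degree of a function on $X$. The solutions of the non-singular
curves in (\ref{source}) belong to $\cT_{3,3m}$.

\begin{lemma}\label{semi}
If $W_\nu\to W$ and $g(W_\nu)\leq g$, then $g(W)\leq g$. Moreover $\cG_{n,g}$ is closed.
\end{lemma}

\pf Fix $N\geq0$ and $s>N_0$, so that $w_s^{(\nu)}=z^{-s}(1+O(z))$. Put $j_0=s-\min\Sigma$. Let
$f=\sum_{j\geq-N}f_jz^j$ belong to $\cA_{W_\nu}(N)$. For $j>j_0$ apply (\ref{member}) to
$fw_s^{(\nu)}$ with $r=s-j<\min\Sigma$. This expresses $f_j$ as a linear combination of
$f_{-N},\dots,f_{j-1}$, with coefficients that converge as $\nu\to\infty$. In particular $f$ is
determined by its truncation $(f_{-N},\dots,f_{j_0})$.

Choose $N+1-g$ elements of $\cA_{W_\nu}(N)$ with orthonormal truncations. Along a subsequence the
truncations converge, and then so do all coefficients. The limits are linearly independent, and
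they belong to $\cA_W(N)$ by (a) and (b). So $\dim\cA_W(N)\geq N+1-g$ for all $N$, that is,
$g(W)\leq g$. The condition $z^{-n}W\subset W$ passes to limits by (a) and (b). \qed

The second necessary condition uses the multiplication of $V$. Let $W(N)^2$ be the span of all
products of two elements of $W(N)$.

\begin{lemma}\label{product}
If $W\in\overline{\cT_g}$, then $\dim W(N)^2\leq 2N+1+g$ for all large $N$.
\end{lemma}

\pf Let $W_\nu\in\cT_g$ converge to $W$. Then $W_\nu(N)=H^0(X_\nu,L_\nu(N\infty))$ for a line
bundle $L_\nu$ of degree $g$. So $W_\nu(N)^2$ is contained in $H^0(X_\nu,L_\nu^2(2N\infty))$, which
has dimension $2N+1+g$. By (a), linearly independent products in $W(N)^2$ are limits of products in
$W_\nu(N)^2$, and these are independent for large $\nu$. \qed

\section{Local deformations and limits of solutions}
Fix $n$ and $\rho>0$. A {\it datum} $\cD=(X,x,\cF,\phi)$ consists of the following.
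\begin{itemize}
\item An integral projective curve $X$ and a map $x:X\to\PP^1$ of degree $n$. The set
$|x|\geq\rho^{-n}$ is required to be a closed disc $|z|\leq\rho$ in the non-singular locus, where
$z$ is a coordinate on a neighbourhood of the disc and $x=z^{-n}$.
\item A torsion free sheaf $\cF$ of rank one with $\chi(\cF)=1$, and a holomorphic trivialization
$\phi$ of $\cF$ near this disc.
\end{itemize}
We do not require ${\cal E}nd(\cF)=\cO_X$. The genus of $\cD$ is the arithmetic genus of $X$. A datum
gives an $n$-reduced point $W(\cD)=H^0(X\setminus\{\infty\},\cF)$. By Theorem \ref{Kr}, every point
of $\cG_{n,g}$ is a gauge transform of some $W(\cD)$, with $X$ its spectral curve and $\rho$ small.

We use three facts about the Segal--Wilson Grassmannian ${\rm Gr}$ of $L^2(|z|=\rho)$; see
\cite[\S2, \S6]{SW} and \cite[Ch.~6, 7]{PS}.
\begin{itemize}
\item The $L^2$ closure of $W(\cD)$ is a point of ${\rm Gr}$, whose elements of finite order form
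$W(\cD)$.
\item Identify $L^2(|z|=\rho)$ with $L^2(|x|=\rho^{-n},\C^n)$ by writing
$f=\sum_{j=0}^{n-1}\lambda^jf_j(x)$. Then the group of smooth loops in $GL_n(\C)$ acts continuously
on ${\rm Gr}$.
\item The map $W\mapsto(\rho^{|\mu|}X_\mu)_\mu$ is continuous from ${\rm Gr}$ to $\PP(\ell^2)$.
\end{itemize}
We call convergence in ${\rm Gr}$ {\it strong}. It implies convergence in UGM. By the Cauchy identity
$$
\sum_\mu\rho^{-2|\mu|}|s_\mu(t)|^2=\exp\sum_{j\geq1}j\rho^{-2j}|t_j|^2
$$
it also implies that the normalized tau functions converge locally uniformly in any finite number
of the $t_j$. Since ${\rm Gr}$ is a Hilbert manifold, a strong limit of strong limits of points of
a set is a strong limit of points of that set.

A {\it germ} is a pair $(S,M)$, where $S$ is the analytic local ring of a reduced curve and $M$ is
a finitely generated torsion free $S$-module of rank one on each branch. Let $K$ be the total ring
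of fractions of $S$. The germ is {\it saturated} if
$$
S={\rm End}(M):=\{s\in K\mid sM\subset M\}.
$$
The germs of the pair $(X,\cF)$ in Theorem \ref{Kr} are saturated. We write $\delta(S)$ for the
colength of $S$ in its normalization.

A {\it parameter} is a non-zero-divisor $\xi$ in the maximal ideal of $S$. Both $S$ and $M$ are free
over $O=\C\{\xi\}$ of rank $e=\dim S/\xi S$, which we call the degree of $\xi$. The
{\it multiplicity} of the germ is the least degree of a parameter.

A {\it local deformation} of $(S,M)$ consists of a parameter $\xi$, a commutative algebra $\cS$ over
$\C\{\xi,\ve\}$ and an $\cS$-module $\cM$, both free of rank $e$ over $\C\{\xi,\ve\}$, which reduce
to $(S,M)$ at $\ve=0$. We represent it over $D\times T$, where $D$ is a small $\xi$-disc and $T$ is
a much smaller $\ve$-disc. Each fibre is a reduced curve, finite over $D$, with a torsion free
sheaf of rank one. Its germs at singular points of the curve, for $\ve\neq0$, are called the
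{\it nearby singular germs}.

\begin{lemma}\label{glue}
Let $\cD$ be a datum and $q$ a singular point of $X$. Let $(\cS,\cM)$ be a local deformation of the
germ at $q$. For small $\ve$ there are data $\cD_\ve$ of the same genus as $\cD$ such that
$W(\cD_\ve)\to W(\cD)$ strongly. The singular germs of $\cD_\ve$ are those of $\cD$ outside $q$
together with those of the fibre of $(\cS,\cM)$ at $\ve$.
\end{lemma}

\pf Represent $\xi$ by a finite map $Y\to D$, where $Y$ is a neighbourhood of $q$. Take $Y$ so small
that $x$ and $\xi$ are unramified on $Y\setminus\{q\}$ and $x(Y)$ is relatively compact in
$|x|<\rho^{-n}$. Let ${\cal Y}\to D\times T$ be the analytic spectrum of $\cS$, and extend $x|_Y$ to
a function $\tilde x$ on ${\cal Y}$.

Over an annulus in $D\setminus\{0\}$ the space ${\cal Y}$ is an unramified covering. So there it is
$Y^\circ\times T$, where $Y^\circ\subset Y$ is a union of annuli. Since $dx\neq0$ on $Y^\circ$, the
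implicit function theorem lets us modify this product structure, after shrinking, so that
$\tilde x(p,\ve)=x(p)$. On $Y^\circ\times T$ the sheaf $\cM$ is invertible. A generator of $\cF$ on
$Y^\circ$ extends to a generator of $\cM$ after shrinking again.

With these identifications, replace the part of $X\times T$ inside the annuli by the corresponding
part of ${\cal Y}$. We obtain a proper family $(X_\ve,x,\cF_\ve)$ which is constant near
$|z|\leq\rho$. The map $(x,\ve)$ to $\PP^1\times T$ is finite, and the total space and the sheaf are
Cohen--Macaulay. So their direct images are locally free of rank $n$. Hence $\chi(\cO_{X_\ve})$ and
$\chi(\cF_\ve)$ are constant. The curve $X_\ve$ is reduced. Each of its components maps onto $\PP^1$
and so contains the non-singular point $\infty$. Thus $X_\ve$ is integral and we have a datum
$\cD_\ve$.

Choose a basis $v_1,\dots,v_n$ of $x_*\cF_\ve$ near $|x|\leq\rho^{-n}$ which is holomorphic in
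$\ve$. Near the boundary circle write $v_i=\sum_j\lambda^j\gamma_{ji}(x,\ve)$ by means of $\phi$.
The closure of $W(\cD_\ve)$ is the image of the closure of $\C[\lambda]$ under the invertible loop
$\gamma(\cdot,\ve)$. It is therefore continuous in $\ve$. \qed

\begin{defn}
A singular germ is {\rm removable} if the following holds for all $n$ and $\rho$. Whenever the germ
occurs in a datum $\cD$ at a point $q$, the point $W(\cD)$ is a strong limit of points $W(\cD')$,
where $\cD'$ has the same genus as $\cD$ and its singular germs are those of $\cD$ outside $q$.
\end{defn}

Apply Lemma \ref{glue} and then remove the finitely many new singular points one after another.
This gives

\begin{cor}\label{rem}
If a germ has a local deformation whose nearby singular germs are all removable, then it is
removable. In particular this holds if the nearby fibres are non-singular.
\end{cor}

We call a germ {\it elementary} if $S=\C\{\xi,y\}/(F)$ and $M\simeq S$. The deformation $F=\ve$,
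$\cM=\cS$ shows that elementary germs are removable.

\section{Lowering the multiplicity}
\begin{lemma}\label{split}
Let $(S,M)$ be saturated and let $\xi$ be a parameter of degree $e\geq2$. Suppose that some $a$ in
the maximal ideal of $S$ acts on $M/\xi M$ with a Jordan block of size greater than $e/2$. Then
there is a local deformation each of whose nearby singular germs is either elementary or saturated
of multiplicity less than $e$.
\end{lemma}

\pf The hypothesis says that $a^{\lfloor e/2\rfloor}\neq0$ on $M/\xi M$, which is an open condition.
Choose $b$ in the maximal ideal which separates the sheets of $\xi$ over $D\setminus\{0\}$, and
replace $a$ by $a+cb$ for a general $c\in\C$. Then the characteristic polynomial $F(\xi,y)$ of $a$
on $M$ has simple roots for small $\xi\neq0$, and $F(0,y)=y^e$.

We let $y$ act on $M$ as $a$, so that $M$ is the cokernel of the $e\times e$ matrix $y-a(\xi)$.
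Multiply this matrix on both sides by invertible matrices over $\C[y]$ which bring $y-a(0)$ to
Smith normal form. We get a matrix $\Phi(\xi,y)$ with
$$
M={\rm Coker}\,\Phi,\qquad\det\Phi=F,\qquad\Phi(0,y)={\rm diag}(y^{l_1},\dots,y^{l_e}),
$$
where $l_i\geq0$, $\sum l_i=e$ and $l_1>e/2$.

We work on $\Omega=D\times\{|y|<1\}$. Let $I\subset\cO_\Omega$ be the ideal of the
$(e-1)\times(e-1)$ minors of $\Phi$. It vanishes at most at the origin. Let $\Delta\in I$ be the
$(1,1)$ cofactor, let $E_{11}$ be the matrix unit, and define
\begin{equation}\label{Phi}
\Phi_\ve=\Phi+\ve\Delta E_{11},\qquad F_\ve=\det\Phi_\ve=F+\ve\Delta^2 .
\end{equation}
The $(1,1)$ cofactor of $\Phi_\ve$ is still $\Delta$, and the other cofactors change by multiples
of $\Delta$. So {\it the ideal of the $(e-1)\times(e-1)$ minors of $\Phi_\ve$ is independent of
$\ve$}. On $\Omega\times T$ it is $\cI=I\cO$, where $\cO=\cO_{\Omega\times T}$.

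Put $\cR=\cO/(F_\ve)$ and $\cM={\rm Coker}\,\Phi_\ve$. For small $D$ and $T$ both are finite over
$D\times T$. They are Cohen--Macaulay, hence locally free over $D\times T$, and their rank is $e$.
Their fibres $R_\ve$ and $M_\ve$ are a reduced plane curve and a torsion free sheaf of rank one on it.

Let $\Phi_\ve^\#$ be the adjugate matrix. From $\Phi_\ve\Phi_\ve^\#=\Phi_\ve^\#\Phi_\ve=F_\ve$ we
see that $v\mapsto\Phi_\ve^\#v$ maps $\cM$ isomorphically onto the kernel of $\Phi_\ve$ in $\cR^e$.
Let $s$ be an element of the total ring of fractions of $\cR$. The columns of $s\Phi_\ve^\#$ are
killed by $\Phi_\ve$. So $s\cM\subset\cM$ if and only if all entries of $s\Phi_\ve^\#$ lie in $\cR$.
Since $\cI$ contains a non-zero-divisor of $\cR$, this gives
$$
\cS:={\rm End}(\cM)=\{s\mid s\cI\subset\cR\}={\rm Hom}_\cO(\cI,\cR).
$$
In the same way $S_\ve:={\rm End}(M_\ve)={\rm Hom}_{\cO_\Omega}(I,R_\ve)$ for each fixed $\ve$.

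Apply ${\rm Hom}(\cI,\cdot)$ to $0\to\cO\stackrel{F_\ve}{\to}\cO\to\cR\to0$. We have
${\rm Hom}(\cI,\cO)=\cO$. The module ${\rm Ext}^1(\cI,\cO)={\rm Ext}^2(\cO/\cI,\cO)$ is killed by
$F_\ve\in\cI$. Let $H={\rm Ext}^2(\cO_\Omega/I,\cO_\Omega)$, a space of finite dimension. We obtain
exact sequences
$$
0\to\cR\to\cS\to H\otimes\cO_T\to0,\qquad 0\to R_\ve\to S_\ve\to H\to0,
$$
the second by the same argument on a fibre. They are compatible with restriction to the fibre.
Therefore $\cS$ is flat over $T$ and its fibre is $S_\ve$. As $S_\ve$ is locally free of rank $e$
over $D$, so is $\cS$ over $D\times T$. By saturation $S_0=S$. Thus $(\cS,\cM)$ is a local
deformation of $(S,M)$, and all germs of its fibres are saturated.

Away from the origin of $\Omega$ the ideal $I$ is the unit ideal. There $S_\ve=R_\ve$ and $M_\ve$ is
cyclic, so the germs are elementary. Finally
$$
F_\ve(0,y)=y^e+\ve y^{2(e-l_1)},\qquad 2(e-l_1)<e .
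$$
For $\ve\neq0$ the degrees of $\xi$ at the points over the origin therefore add up to $2(e-l_1)$.
These points have multiplicity less than $e$. \qed

\section{Coordinate axes}
For a subspace $U\subset\C^e$ set
$$
S^{(e)}=\C\cdot1+\xi O^e,\qquad M(U)=\{v\in O^e\mid v(0)\in U\}.
$$
The ring $S^{(e)}$ is the local ring of the $e$ coordinate axes, and $\delta(S^{(e)})=e-1$.
Rescaling the coordinates of $\C^e$ does not change the isomorphism class of $M(U)$.

\begin{lemma}\label{cone}
Let $C$ be a compact Riemann surface of genus $h$. Let $f$ be a meromorphic function on $C$ whose
polar divisor $Z=p_1+\dots+p_e$ consists of distinct points. Let $L$ be a line bundle with
$H^0(L(-Z))=H^1(L)=0$, and let $U\subset\C^e$ be the space of values of $H^0(L)$ on $Z$. Then there
is an $O$-subalgebra $S_C\subset S^{(e)}$ of colength $h$ such that $(S_C,M(U))$ is removable.
\end{lemma}

\pf Define a graded ring and a graded module by
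$$
\cS=\bigoplus_{j\geq0}H^0(\cO_C(jZ))\,\ve^j,\qquad
\cM=\bigoplus_{j\geq0}H^0(L(jZ))\,\ve^j,
$$
and put $\xi=f\ve$. The element $\ve$ is a non-zero-divisor on both. The map
$v\ve^j\mapsto((v/f^j)(p_i))_i\,\xi^j$ embeds $\cS/\ve\cS$ and $\cM/\ve\cM$ in $\C[\xi]^e$.

Since $H^1(L(jZ))=0$ for $j\geq0$, the image of $\cM/\ve\cM$ is $U+\xi\C[\xi]^e$. The image of
$\cS/\ve\cS$ contains $\xi$, and its part of degree zero is $\C$. For large $j$ its part of degree
at most $j$ has dimension $je+1-h$ by the Riemann--Roch theorem. So it has codimension $e-1+h$ in
$\C[\xi]^e$. Let $S_C$ be the $O$-module which it generates.

Both images are free of rank $e$ over $\C[\xi]$. Hence $\cS$ and $\cM$ are free of rank $e$ over
$\C[\xi,\ve]$, and they give a local deformation of $(S_C,M(U))$. The fibre at $\ve\neq0$ is the
non-singular curve $C\setminus Z$ with the line bundle $L$. \qed

\begin{lemma}\label{axes}
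If $0<\dim U<e\leq5$, then $(S^{(e)},M(U))$ is removable.
\end{lemma}

\pf Let $k=\dim U$. Apply Lemma \ref{cone} with $C=\PP^1$, $L=\cO(k-1)$ and
$f=\sum_i(w-w_i)^{-1}$. It proves the assertion for the subspaces
\begin{equation}\label{RS}
U=\{(c_1p(w_1),\dots,c_ep(w_e))\mid p\in\C[w],\ \deg p<k\},
\end{equation}
where the $w_i$ are distinct and the $c_i$ are not zero.

A general subspace of dimension $1$ or $2$ is visibly of this form. For $\deg p\leq e-2$ we have
$\sum_ip(w_i)/\prod_{j\neq i}(w_i-w_j)=0$. So the orthogonal complement of (\ref{RS}) is again of
the form (\ref{RS}), with $e-k$ in place of $k$. As $e\leq5$, we have $\min(k,e-k)\leq2$. Hence the
subspaces (\ref{RS}) contain a Zariski open dense subset of the Grassmannian.

For an arbitrary $U$ take a holomorphic family $U_\ve$ with $U_0=U$ which lies in this subset for
$\ve\neq0$. Then $(S^{(e)},M(U_\ve))$ is a local deformation, and Corollary \ref{rem} applies. \qed

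\begin{lemma}\label{square}
Let $(S,M)$ be saturated and let $\xi$ be a parameter of degree $e\geq3$. Suppose that the maximal
ideal of $S/\xi S$ has square zero. Then there is a local deformation whose nearby singular germs
are one germ $(S^{(e)},M(U))$ with $0<\dim U<e$, and saturated germs of multiplicity at most $e$
with $\delta<\delta(S)$.
\end{lemma}

\pf Take an $O$-basis $1,a_1,\dots,a_{e-1}$ of $S$ with the $a_i$ in the maximal ideal. Write
$a_ia_j=c_{ij}+\sum_kc_{ij}^ka_k$. By hypothesis all coefficients lie in $\xi O$. Choose $l\neq i$
and compare the coefficients of $a_l$ in $(a_ia_j)a_l=a_i(a_ja_l)$. We get
$$
c_{ij}=\sum_k\left(c_{jl}^kc_{ik}^l-c_{ij}^kc_{kl}^l\right)\in\xi^2O .
$$
Therefore $S'=O+\sum_iO\,a_i/\xi$ is a ring, possibly not local, and $S=O+\xi S'$. Put $M'=S'M$.
Then $\xi M'\subset M\subset M'$. Both inclusions are strict, because $S'\neq S={\rm End}(M)$.

We claim that ${\rm End}(M')=S'$. If $bM'\subset M'$, then $\xi bM\subset M$, and so
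$\xi b=c+\sum c_ia_i$ with $c,c_i\in O$. Then $c/\xi$ preserves $M'$. Hence $c\in\xi O$ and
$b\in S'$.

Choose a basis $m_1,\dots,m_e$ of $M'$ such that $m_1,\dots,m_k,\xi m_{k+1},\dots,\xi m_e$ is a
basis of $M$. Here $0<k<e$. Define $\cS$ and $\cM$ as the free $\C\{\xi,\ve\}$-modules with bases
$$
1,\ (\xi-\ve)\frac{a_1}{\xi},\dots,(\xi-\ve)\frac{a_{e-1}}{\xi}
\qquad\text{and}\qquad
m_1,\dots,m_k,\ (\xi-\ve)m_{k+1},\dots,(\xi-\ve)m_e .
$$
Since $(\xi-\ve)M'\subset\cM$, this is a local deformation of $(S,M)$.

Let $\ve\neq0$. Away from $\xi=\ve$ the fibre is $(S',M')$. Its germs are saturated, have
multiplicity at most $e$, and satisfy $\delta\leq\delta(S)-(e-1)$. At $\xi=\ve$ the algebra $S'$ is
unramified, so the germ of the fibre there is $(S^{(e)},M(U))$ with $\dim U=k$. \qed

\section{Degeneration of $n$-gonal curves}
\begin{theorem}\label{main}
Let $W$ be an $n$-reduced point of {\rm UGM} with $g(W)<\infty$. Suppose that every singular point
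of its spectral curve has multiplicity at most five. Then $W\in\overline{\cT_{n,g}}$ for every
$g\geq g(W)$. After a gauge transformation of $W$, the approximating tau functions can be chosen to
converge locally uniformly in any finite number of the variables $t_j$.
\end{theorem}

For the proof we need a local statement and a way to raise the genus.

\begin{prop}\label{local}
Every saturated singular germ of multiplicity at most five is removable.
\end{prop}

\pf We use induction on the pair $(e,\delta(S))$ in lexicographic order, where $e$ is the
multiplicity. Let $\xi$ be a parameter of degree $e$ and let ${\mathfrak m}\neq0$ be the maximal
ideal of $S/\xi S$. This algebra acts faithfully on $M/\xi M$, because $aM\subset\xi M$ implies
$a/\xi\in S$.

Suppose that $a^{\lfloor e/2\rfloor}\neq0$ for some $a\in{\mathfrak m}$. This is always so for
$e=2,3$. Then Lemma \ref{split} applies. The nearby singular germs are elementary, or are removable
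by induction.

Otherwise $e=4$ or $5$, and $a^2=0$ for all $a\in{\mathfrak m}$. By polarization
${\mathfrak m}^2=0$, so Lemma \ref{square} applies. The nearby singular germs are removable by
Lemma \ref{axes} and by induction.

In both cases Corollary \ref{rem} completes the step. \qed

\begin{lemma}\label{raise}
If $\cD$ is a non-singular datum of genus $g$, then $W(\cD)$ is a strong limit of points $W(\cD')$
with $\cD'$ non-singular of genus $g+1$.
\end{lemma}

\pf Take an unramified fibre $x=x_0$ with $|x_0|<\rho^{-n}$. Identify two of its points to a node
and replace $\cF$ by its direct image. The new datum has genus $g+1$ and gives the same point of
UGM. With $\xi=x-x_0$, its germ at the node is $S=O[y]/(y^2-\xi^2)$, $M=O^2$, where $y$ acts by
${\rm diag}(\xi,-\xi)$. Let $y$ act instead by
$\left(\begin{smallmatrix}\xi&\ve\\ \ve&-\xi\end{smallmatrix}\right)$. This is a local deformation
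with the non-singular fibres $y^2=\xi^2+\ve^2$, and Lemma \ref{glue} applies. \qed

\noindent{\it Proof of Theorem \ref{main}.}
After a gauge transformation $W=W(\cD)$, where $\cD$ has genus $g(W)$ and its germs are saturated.
By Proposition \ref{local} we can remove the singular points one by one. So $W$ is a strong limit
of points given by non-singular data of genus $g(W)$. By Lemma \ref{raise} the same is true for
every $g\geq g(W)$. A non-singular datum of genus $g$ gives a point of $\cT_{n,g}$. \qed

The reduction condition can be dropped.

\begin{cor}\label{unreduced}
Let $W\in{\rm UGM}$ with $g(W)\leq g$, and suppose that all singular points of its spectral curve
have multiplicity at most five. Then $W\in\overline{\cT_g}$.
\end{cor}

\pf Take $f=z^{-n}(1+O(z))\in\cA_W$ with $n\geq2$. In the formal coordinate $f^{-1/n}$ the point $W$
is $n$-reduced. A change of coordinate preserves $\cT_g$ and convergence. \qed

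\begin{cor}\label{closure}
If $n\leq5$ or $g\leq4$, then $\overline{\cT_{n,g}}=\cG_{n,g}$. If $g\leq4$, then
$\overline{\cT_g}=\{W\mid g(W)\leq g\}$.
\end{cor}

\pf Lemma \ref{semi} gives the inclusions $\subset$. Consider a singular point $q$ of multiplicity
$e$ on the spectral curve, with local ring $S$. In the $n$-reduced case $x-x(q)$ is a parameter of
degree at most $n$, so $e\leq n$. In any case the maximal ideal of $S$ generates an ideal of
colength $e$ in the normalization, so $e-1\leq\delta(S)\leq g$. Thus $e\leq5$, and Theorem
\ref{main} or Corollary \ref{unreduced} applies. \qed

\section{Generalized solitons}
Let $\kappa_1,\dots,\kappa_r$ be distinct complex numbers and $d_1,\dots,d_r$ positive integers with
sum $d$. Let $A=(a_{(i,s),j})$ be a $d\times k$ matrix of rank $k$, with rows indexed by the pairs
$(i,s)$, $0\leq s<d_i$. Set
$$
f_j=\sum_{i,s}\frac{a_{(i,s),j}}{s!}\,
\frac{\partial^se^{\eta(t,\kappa)}}{\partial\kappa^s}\Big|_{\kappa=\kappa_i},
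\qquad
E=\Big\langle\sum_{i,s}\frac{a_{(i,s),j}}{(\lambda-\kappa_i)^{s+1}}\ \Big|\ 1\leq j\leq k\Big\rangle .
$$
The Wronskian of $f_1,\dots,f_k$ with respect to $t_1$ is a {\it generalized soliton}. It is a
$(d,k)$ soliton if all $d_i=1$. By \cite[Theorem 3]{N18} it is the tau function of
$$
W_A=\lambda^k\left(\C[\lambda]\oplus E\right).
$$
The assumption $\kappa_i\neq0$ made there is not used in the proof.

Let $J$ be the upper triangular Jordan matrix with one block of size $d_i$ and eigenvalue
$\kappa_i$ for each $i$. Let $B$ be a $(d-k)\times d$ matrix whose kernel is the column space of
$A$. Define
$$
r(A)=\dim\,\langle\,BJ^iA\mid0\leq i<d\,\rangle ,
$$
the dimension of the span of these matrices.

\begin{prop}\label{GS}
We have $\cA_{W_A}=\{h\in\C[\lambda]\mid Bh(J)A=0\}$ and $g(W_A)=r(A)$. Conversely, every
$W\in{\rm UGM}$ with $g(W)<\infty$ and $\cA_W\subset\C[\lambda]$ is a gauge transform of some $W_A$.
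\end{prop}

\pf If $h$ preserves $\C[\lambda]\oplus E$, all powers of $h$ lie in this space. So $h$ is a rational
function without finite poles, that is, a polynomial. Multiplication by $\lambda$ acts on polar
parts by $J$. This gives the formula for $\cA_{W_A}$. The number $g(W_A)$ is the codimension of this
ring in $\C[\lambda]$. It is the rank of $h\mapsto Bh(J)A$, which is $r(A)$ by the Cayley--Hamilton
theorem.

For the converse, $\cA_W$ has finite codimension in $\C[\lambda]$, so it contains a non-zero ideal
$Q\C[\lambda]$. The module $\C[\lambda]W$ is free of rank one over $\C[\lambda]$, with a generator
$v$, say. Then $Qv\C[\lambda]\subset W\subset v\C[\lambda]$. Hence $W=Qv(\C[\lambda]\oplus E)$, where
$E$ is a finite dimensional space of rational functions vanishing at $\lambda=\infty$. The
condition $W\in{\rm UGM}$ says that $Qv$ has order $\dim E$. \qed

Together with Corollary \ref{closure} this gives

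\begin{cor}\label{GS-cor}
Let $2\leq n\leq5$. The generalized soliton $W_A$ is a limit of $n$-gonal solutions of genus $g$ if
and only if
$$
BJ^nA=0\qquad\text{and}\qquad r(A)\leq g .
$$
Up to gauge transformations, these are all the limits with $\cA_W\subset\C[\lambda]$.
\end{cor}

For the limit in (\ref{source}) we have $W=z^{3m}\C[x,y]$ with $x=\lambda^3$ and
$y=\lambda\prod_{j=1}^m(\lambda^3-\kappa_j^3)$. Here $\cA_W=\C[x,y]$ and $g(W)=3m$. Proposition
\ref{GS} recovers the fact that $W$ is a gauge transform of a generalized soliton; its matrix is
computed in \cite{N18}. Lemma \ref{semi} shows that it cannot be reached from a genus smaller than
$3m$.

\section{The case $n\geq6$}
Take six points of a non-singular plane cubic $C$ which do not lie on a conic. Let $U\subset\C^6$
be the three dimensional space of values of linear forms at these points. It has two properties.
\begin{itemize}
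\item[(i)] The componentwise products of pairs of elements of $U$ span $\C^6$. Indeed, evaluation
is injective on the six dimensional space of quadratic forms.
\item[(ii)] A diagonal matrix preserving $U$ is scalar. Otherwise $U$ splits into subspaces of
dimensions one and two with complementary supports. The six points would then lie in the union of a
point and a line, hence on a conic.
\end{itemize}

Let $n\geq6$, $m\geq1$ and $p\geq0$. Choose distinct non-zero numbers $x_1,\dots,x_{m+p}$. For
$l\leq m$ choose six distinct roots $\kappa_{l,i}$ of $\lambda^n=x_l$ and put $U_l=U$. For $l>m$
choose two distinct roots and put $U_l=\C(1,1)$. Let $Q=\prod_{l,i}(\lambda-\kappa_{l,i})$, of
degree $q=6m+2p$, and define
\begin{equation}\label{Wmp}
W_0=\{h\in\C[\lambda]\mid(h(\kappa_{l,i}))_i\in U_l\ \text{ for all }l\},\qquad
W=\lambda^{3m+p}\,Q^{-1}W_0 .
\end{equation}
Then $W$ is an $n$-reduced $(6m+2p,3m+p)$ soliton. By (ii), $\cA_W$ consists of the polynomials
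whose values $h(\kappa_{l,i})$ depend only on $l$. So $g(W)=5m+p$.

\begin{theorem}\label{six}
For the soliton {\rm(\ref{Wmp})}, of arithmetic genus $5m+p$, we have
$$
W\in\overline{\cT_g}\quad\Longleftrightarrow\quad W\in\overline{\cT_{n,g}}
\quad\Longleftrightarrow\quad g\geq6m+p .
$$
\end{theorem}

\pf Suppose that $W\in\overline{\cT_g}$. Let $P_j$ be the space of polynomials of degree at most $j$.
Take $N$ large and put $d=N+3m+p$. Then $W(N)=\lambda^{3m+p}Q^{-1}(W_0\cap P_d)$. Let
$\Pi\subset P_{2d}$ be the span of the products of two elements of $W_0\cap P_d$.

Choose $h_0\in W_0$ of degree less than $q$ and prime to $Q$. The space $\Pi$ contains
$Q^2P_{2d-2q}$ and $Qh_0P_{d-q}$. The latter maps onto $Q\C[\lambda]/Q^2\C[\lambda]$. Hence
$\Pi\supset QP_{2d-q}$. By (i) the image of $\Pi$ in $\C[\lambda]/(Q)$ has dimension $6m+p$.
Therefore
$$
\dim W(N)^2=\dim\Pi=(2d-q+1)+6m+p=2N+1+6m+p .
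$$
Lemma \ref{product} gives $g\geq6m+p$.

Conversely, the spectral curve of $W$ has $p$ elementary nodes and $m$ further singular points. In
the parameter $\xi=x-x_l$ each of the latter has the germ $(S^{(6)},M(U))$. Apply Lemma \ref{cone}
to the cubic $C$, the divisor $Z$ of the six points and $L=\cO_C(1)$. A function with polar divisor
$Z$ exists because $|Z|$ has no base points. We get $S_C\subset S^{(6)}$ of colength one such that
$(S_C,M(U))$ is removable.

At each of the $m$ points replace the local ring by $S_C$, and replace the sheaf by its direct
image. Since $\xi\in S_C$, the function $x$ remains regular there. We obtain a datum of genus
$6m+p$ which gives the same point $W$ and all of whose singular germs are removable. With Lemma
\ref{raise} this shows that $W\in\overline{\cT_{n,g}}\subset\overline{\cT_g}$ for all
$g\geq6m+p$. \qed

For $g\geq5$ take $m=1$ and $p=g-5$. Then $W\in\cG_{n,g}$ but $W\notin\overline{\cT_g}$. Combining
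this with Corollary \ref{closure}, we obtain (\ref{intro}).

\begin{theorem}\label{sharp}
Let $n\geq2$ and $g\geq0$. Then $\overline{\cT_{n,g}}=\cG_{n,g}$ if and only if $n\leq5$ or
$g\leq4$. Likewise $\overline{\cT_g}=\{W\mid g(W)\leq g\}$ if and only if $g\leq4$.
\end{theorem}

We do not determine the closure $\overline{\cT_{n,g}}$ when $n\geq6$ and $g\geq5$. In that range
Theorem \ref{main} gives a sufficient condition, and Lemmas \ref{semi} and \ref{product} give
necessary ones.

\section{An example in the case $n=3$}
Let $\omega=e^{2\pi i/3}$, $\kappa\neq0$ and $e_j=e^{\eta(t,\omega^j\kappa)}$. Consider the $(3,2)$
soliton
$$
\tau={\rm Wr}(e_0-e_1,\ e_1-e_2).
$$
Here $J=\kappa\,{\rm diag}(1,\omega,\omega^2)$ and $B=(1,1,1)$. We have $BJ^3A=0$, while $BJA$ and
$BJ^2A$ are linearly independent. By Corollary \ref{GS-cor}, $\tau$ is a limit of trigonal solutions
of genus $g$ exactly when $g\geq2$.

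Put $x=\lambda^3$ and $u=x-\kappa^3$. Then
$$
W_A=\C[x]\,\lambda^4+\C[x]\,\frac{\lambda^3}{u}+\C[x]\,\frac{\lambda^2}{u},\qquad
\cA_{W_A}=\C[x]+u\,\C[\lambda].
$$
The spectral curve has three coordinate axes at $u=0$. The germ of the sheaf is $M(U)$ with
$\dim U=2$, so it is not invertible. Neither of these features occurs in (\ref{source}).

In this case a degeneration can be written down. Set
$$
y=\lambda\,u^{2/3}(u+\ve)^{1/3},\qquad w=\lambda^2u^{1/3}(u+\ve)^{2/3},
$$
both expanded at $z=0$ with leading coefficient one. They satisfy
$$
y^2=uw,\qquad yw=xu(u+\ve),\qquad w^2=x(u+\ve)y .
$$
For $\ve\neq0,\kappa^3$ the ring $\C[x,y,w]$ is the affine ring of the normalization of
$y^3=xu^2(u+\ve)$, which has genus two. By the three relations,
$$
W_\ve=\lambda^4\left(\C[x]+\C[x]\,y^{-1}+\C[x]\,w^{-1}\right)
$$
is a module over this ring. Its set of orders is $\{-1,0,2,3,4,\dots\}$ for every $\ve$. Hence
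$W_\ve\in\cT_{3,2}$ for $\ve\neq0,\kappa^3$, and $W_\ve\to W_A$ as $\ve\to0$.

\end{document}
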